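# A hook-content formula for skew shapes, with a bijective proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stanley's hook-content formula to all skew shapes. The generating function of semistandard tableaux of shape $\lambda/\mu$ with entries at most $b$ is a sum of nonnegative hook-content products, one for each excited diagram. This solves a problem raised by Morales, Pak and Panova and by Kirillov and Scrimshaw. The proof is an explicit norm-preserving bijection that does not use the involution principle, so it also extends Krattenthaler's bijective theorem from straight to skew shapes. The same method gives a polynomial-time bijection for Naruse's hook-length formula.

## 1. Introduction

Fix a partition $\lambda$ with $r\ge1$ rows, drawn in English notation. The arm, leg, hook length and content of a cell $u=(i,j)\in\lambda$ are
$$a(u)=\lambda_i-j,\qquad l(u)=\lambda'_j-i,\qquad h(u)=a(u)+l(u)+1,\qquad c(u)=j-i.$$
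Intervals $[x,y]$ consist of integers. The *norm* $|C|$ of an array $C$ is the sum of its entries. We write $\mathrm{SSYT}_b(\lambda/\mu)$ for the set of semistandard tableaux of shape $\lambda/\mu$ with entries in $[1,b]$.

### Previous results

Stanley's hook-content formula [St] is
$$s_\lambda(1,q,\dots,q^{b-1})=\prod_{u\in\lambda}q^{l(u)}\,\frac{1-q^{b+c(u)}}{1-q^{h(u)}}.\tag{1}$$
A *hook tabloid* is an array $H$ on $\lambda$ with $H(u)\in[-a(u),l(u)]$. Let $\mathrm{Hook}(\lambda)$ be the set of these. A *content tabloid* is an array $C$ on $\lambda$ with $C(u)\in[1-c(u),b]$.

Remmel and Whitney [RW] proved (1) bijectively using the involution principle, and Krattenthaler [K1, K2] did so without it. The main theorem of [K2], which builds on [NPS], is an explicit bijection from $\mathrm{SSYT}_b(\lambda)\times\mathrm{Hook}(\lambda)$ to content tabloids such that $|T|+|H|=|C|$.

Hook formulas for skew shapes use excited diagrams [IN, Kr]. An *excited move* on $D\subseteq\lambda$ replaces $(i,j)\in D$ by $(i+1,j+1)$, provided that $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ all lie in $\lambda\setminus D$. Let $\mathcal E(\lambda/\mu)$ be the set of diagrams obtainable from $\mu$ by such moves. It is empty if $\mu\not\subseteq\lambda$. Naruse [Na] found that the number of standard tableaux is
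$$f^{\lambda/\mu}=|\lambda/\mu|!\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}\frac1{h(u)},\tag{2}$$
and Morales, Pak and Panova [MPP1] proved the analogue for unbounded entries,
$$s_{\lambda/\mu}(1,q,q^2,\dots)=\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}\frac{q^{l(u)}}{1-q^{h(u)}}.\tag{3}$$
Further proofs and multivariate versions of (2) appear in [MPP2, GKMK, PP]. To my knowledge, the best results on bounded entries and on bijections are the following.

* **Bounded entries.** In [MPP1, §8] the authors ask for a skew version of (1) in terms of excited diagrams. They obtain formulas for border strips, and note that their approach does not extend to general shapes. Kirillov and Scrimshaw [KS] show that inserting the ordinary contents into (2) does not count semistandard tableaux, and they state the problem as open.
* **Bijections for (3).** The Hillman–Grassl proof in [MPP1] is partly algebraic. Morales, Panova and Park [MPPa] made it fully combinatorial for border strips.
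* **Bijections for (2).** Konvalinka [Ko] proved a recursion equivalent to (2) bijectively. His map repeats an insertion until the result fits inside $\lambda$, and I know of no polynomial bound on the number of repetitions.

### New results

The contents have to depend on the excited diagram. Let $D\in\mathcal E(\lambda/\mu)$. Working downwards from the top row, call a cell $(i,j)\in\lambda\setminus D$ **vertical** if
$$j=1,\quad\text{or}\quad (i,j-1)\in D,\quad\text{or}\quad (i-1,j-1)\text{ is a vertical cell}.$$
Call the other cells of $\lambda\setminus D$ **horizontal**. Put
$$c_D(u)=\begin{cases}-l(u)&\text{if $u$ is vertical},\\ a(u)+1&\text{if $u$ is horizontal}.\end{cases}$$

**Theorem 1 (skew hook-content formula).** *For all $\mu\subseteq\lambda$ and all integers $b\ge0$,*
$$s_{\lambda/\mu}(1,q,\dots,q^{b-1})=\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}q^{l(u)}\,\frac{1-q^{b+c_D(u)}}{1-q^{h(u)}}.\tag{4}$$
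*In particular,*
$$|\mathrm{SSYT}_b(\lambda/\mu)|=\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}\frac{b+c_D(u)}{h(u)}.\tag{5}$$
*For each $D$, either all the numbers $b+c_D(u)$ are positive or one of them is zero. Thus every term of (5) is nonnegative.*

Define an **excited tabloid** to be a pair $(D,C)$, where $D\in\mathcal E(\lambda/\mu)$ and $C$ is an array on $\lambda$ with
$$C(u)\in[-a(u),\,l(u)]\quad(u\in D),\qquad C(u)\in[1-c_D(u),\,b]\quad(u\in\lambda\setminus D).$$
Let $\mathrm{Exc}_b(\lambda/\mu)$ be the set of these pairs.

**Theorem 2 (bijection).** *For all $\mu\subseteq\lambda$ and $b\ge0$, the algorithm of Section 4 is a bijection*
$$\Phi_b:\ \mathrm{SSYT}_b(\lambda/\mu)\times\mathrm{Hook}(\lambda)\longrightarrow \mathrm{Exc}_b(\lambda/\mu),\qquad (T,H)\mapsto(D,C),$$
*with $|T|+|H|=|C|$. The map and its inverse each consist of $b$ passes of $O(r(\lambda_1+r))$ integer operations. Moreover, $\Phi_{b+1}$ extends $\Phi_b$.*

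**Theorem 3 (standard tableaux).** *Let $Y(\mu)$ be the set of pairs $(D,H)$, where $D\in\mathcal E(\lambda/\mu)$ and $H$ is an array on $D$ with $H(u)\in[-a(u),l(u)]$. Let $N=|\lambda/\mu|$. There is an explicit bijection*
$$\mathrm{SYT}(\lambda/\mu)\times\mathrm{Hook}(\lambda)\longrightarrow Y(\mu)\times\prod_{k=1}^N[1,k],$$
*which proves (2). It is computable in both directions with $O(Nr(\lambda_1+r)^2)$ integer operations.*

These theorems contain the earlier results. If $\mu=\varnothing$, then $D=\varnothing$, and $(i,j)$ is vertical exactly when $j\le i$. The numbers $c_\varnothing(u)$ are the ordinary contents, reversed within each column segment $\{(i,j):i\ge j\}$ and each row segment $\{(i,j):j>i\}$ of $\lambda$. So (4) becomes (1). After this fixed permutation of cells, Theorem 2 gives the main theorem of [K2], by a different algorithm.

Letting $b\to\infty$ in (4) gives (3). Since the maps $\Phi_b$ are compatible, their union is a bijective proof of (3), multiplied by the generating function of $\mathrm{Hook}(\lambda)$, for every skew shape.

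**Example.** For $\lambda/\mu=(3,3,2,1)/(2,1)$ the terms of (5) are as follows, where $ij$ denotes the cell $(i,j)$.

| $D$ | term | value at $b=4$ |
|---|---|---|
| $11,12,21$ | $b(b-1)^3(b+1)^2/18$ | 150 |
| $11,21,23$ | $b(b-1)^2(b-2)(b+1)^2/72$ | 25 |
| $11,12,32$ | $b(b-1)^2(b-2)(b+1)(b+2)/90$ | 24 |
| $11,23,32$ | $b(b-1)(b-2)^2(b+1)(b+2)/360$ | 4 |
| $22,23,32$ | $b(b-1)(b-2)(b-3)(b+1)(b+2)/720$ | 1 |

The total, 204, is the number of tableaux reported in [KS]. Ordinary contents give 61.

**Method.** The complement of an excited diagram is a union of nonintersecting paths [Kr, MPP2]. For each letter of the tableau, we reroute these paths without changing any entry, and then rotate the entries along the new paths. The rerouting is in the spirit of Bender–Knuth moves [BK] and of Yang–Baxter arguments. Panova and Petrov [PP] used the Yang–Baxter equation to prove (2).

## 2. Excited diagrams as paths

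Let $\Sigma=[1,r]\times\mathbb Z_{>0}$, a strip containing $\lambda$. A **family** is an array $P=(p_{i,k})_{1\le k\le i\le r}$ of positive integers such that
$$p_{i,k}\le p_{i-1,k}<p_{i,k+1}\qquad(1\le k<i\le r).\tag{6}$$
We use the conventions $p_{i,0}=0$ for $0\le i\le r$, and $p_{k-1,k}=\infty$.

We view $P$ as $r$ disjoint paths in $\Sigma$ with steps up and to the right. Path $k$ passes through rows $r,r-1,\dots,k$. In row $i$ it occupies the columns from $p_{i,k}$ to $p_{i-1,k}$, so in row $k$ it runs off to infinity.

The cells $(i,p_{i,k})$, including the starting cells in row $r$, are *entered from below*. All other covered cells are *entered from the left*. The cells $(i,p_{i-1,k})$ with $1\le k<i$ are *exited upwards*. All other covered cells are *exited to the right*. The set of uncovered cells is
$$D(P)=\{(i,j):\ p_{i-1,k-1}<j<p_{i,k}\text{ for some }k\in[1,i]\}.\tag{7}$$

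The **type** of $P$ is the partition $\mu$, with at most $r$ parts, given by $p_{r,k}=\mu_{r+1-k}+k$. Call $P$ **admissible** if $D(P)\subseteq\lambda$.

We use one standard fact ([MPP1, §3]; see also [Ko, §4]). Given a semistandard tableau $F$ of shape $\mu$, slide each cell $(m,j)\in\mu$ along its diagonal to row $F(m,j)$. This gives a bijection from those $F$ whose resulting diagram lies in $\lambda$ onto $\mathcal E(\lambda/\mu)$.

**Lemma 4.** *The map $P\mapsto D(P)$ is a bijection from admissible families of type $\mu$ onto $\mathcal E(\lambda/\mu)$. A cell of $\lambda\setminus D(P)$ is vertical if and only if it is entered from below.*

*Proof.* Put $\mu^i_m=p_{i,i+1-m}-(i+1-m)$ for $1\le m\le i$, and $\mu^i_m=0$ for $m>i$. Then (6) says $\mu^i_{m+1}\le\mu^{i-1}_m\le\mu^i_m$. So families of type $\mu$ correspond to semistandard tableaux $F$ of shape $\mu=\mu^r$ with entries at most $r$, where the letter $i$ fills $\mu^i/\mu^{i-1}$.

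The cells $(m,j)$ with $\mu^{i-1}_m<j\le\mu^i_m$ slide to the cells $(i,j+i-m)$. These are exactly the cells in (7) with $k=i+1-m$. The first assertion now follows from the standard fact.

A covered cell $(i,j)$ is entered from the left exactly when $(i,j-1)$ is covered and exited to the right. So it is entered from below exactly when $j=1$, or $(i,j-1)\in D(P)$, or $(i-1,j-1)$ is entered from below. This is the recursion that defines vertical cells. ∎

In particular, $D(P)$ has the same size and the same multiset of contents as $\mu$.

A **run** of an admissible family is a maximal sequence of consecutive cells of one path that all lie in $\lambda$. The runs partition $\lambda\setminus D(P)$. Since $\lambda$ is a Young diagram, they have the following properties.

* **(R1)** The first cell of a run is entered from below and has leg $0$. The last cell is exited to the right and has arm $0$.
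* **(R2)** Within a run, an up step increases the leg by $1$. A right step decreases the arm by $1$ and does not increase the leg.

## 3. Rerouting

Let $S$ be a set with $\Sigma\setminus\lambda\subseteq S\subseteq\Sigma$. Call a family

* **$S$-in** if it covers $S$ and every cell entered from below lies in $S$;
* **$S$-out** if it covers $S$ and every cell exited upwards lies in $S$.

Families of either kind are admissible. Write $\nu\succ\mu$ if $\nu/\mu$ is a horizontal strip, possibly empty. This means that $\nu_{m+1}\le\mu_m\le\nu_m$ for all $m$.

**Lemma 5 (rerouting).** *Let $\mu$ have at most $r$ parts. There is at most one $S$-in family, and at most one $S$-out family of type $\mu$. The latter exists if and only if the former exists and its type $\nu$ satisfies $\nu\succ\mu$.*

*Proof.* Define
$$\operatorname{next}_i(x)=\min\{j>x:(i,j)\in S\},\qquad \operatorname{prev}_i(x)=\max\big(\{0\}\cup\{j<x:(i,j)\in S\}\big).$$
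By (7), a family $P=(p_{i,k})$ is $S$-in if and only if
$$p_{i,k}=\operatorname{next}_i(p_{i-1,k-1})\qquad(1\le k\le i\le r).\tag{8}$$
Likewise, a family $G=(g_{i,k})$ is $S$-out if and only if
$$g_{i-1,k-1}=\operatorname{prev}_i(g_{i,k})\qquad(1\le k\le i\le r).\tag{9}$$
Equation (8) determines $P$ from the top row down. Equation (9) determines $G$ from its bottom row, which is fixed by $\mu$. This proves both uniqueness statements.

Consider the conditions
$$p_{i,k-1}<g_{i,k}\le p_{i,k}\qquad(1\le k\le i).\tag{$*_i$}$$
Condition $(*_0)$ is vacuous, and $(*_r)$ says exactly that $\nu\succ\mu$.

*From $P$ to $G$.* Let $P$ be $S$-in, of type $\nu\succ\mu$. We construct $G$ upwards, starting from $g_{r,k}=\mu_{r+1-k}+k$. Suppose that row $i$ has been constructed and satisfies $(*_i)$. For $1\le k\le i$ we have
$$p_{i,k-1}\le\operatorname{prev}_i(g_{i,k})\le p_{i-1,k-1}.$$
The first inequality holds because $p_{i,k-1}<g_{i,k}$, and either $p_{i,k-1}=0$ or $(i,p_{i,k-1})\in S$. The second holds because $g_{i,k}\le p_{i,k}=\operatorname{next}_i(p_{i-1,k-1})$.

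For $k=1$ this gives $\operatorname{prev}_i(g_{i,1})=0$, as (9) requires. Use (9) with $k\ge2$ to define row $i-1$. Then, for $1\le k<i$,
$$p_{i-1,k-1}<p_{i,k}\le g_{i-1,k}\le p_{i-1,k},\qquad\quad g_{i,k}\le p_{i,k}\le g_{i-1,k}<g_{i,k+1}.$$
The first chain gives $(*_{i-1})$, and the second gives (6) for $G$. By induction we obtain an $S$-out family of type $\mu$.

*From $G$ to $P$.* Let $G$ be $S$-out, of type $\mu$, and define an array $P$ by (8). Suppose that $(*_{i-1})$ holds. For $1\le k\le i$ we have $(i,p_{i,k})\in S$ and
$$p_{i,k}>p_{i-1,k-1}\ge g_{i-1,k-1}=\operatorname{prev}_i(g_{i,k}).$$
Hence $p_{i,k}\ge g_{i,k}$.

For $1\le k<i$ we have $(i,g_{i-1,k})\in S$ and $g_{i-1,k}>p_{i-1,k-1}$. So (8) gives $p_{i,k}\le g_{i-1,k}$. Therefore
$$p_{i,k}\le g_{i-1,k}<g_{i,k+1},\qquad\quad p_{i,k}\le g_{i-1,k}\le p_{i-1,k}<p_{i,k+1}.$$
The first chain completes $(*_i)$, and the second gives (6) for $P$. By induction, $P$ is an $S$-in family and $(*_r)$ holds. ∎

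All entries of an admissible family are at most $\lambda_1+r$. So each of (8) and (9) is evaluated in one scan of an $r\times(\lambda_1+r)$ rectangle.

## 4. The bijection

A **filling** is a map $C:\lambda\to\mathbb Z$ with $C(u)\ge-a(u)$ for all $u$. Call a cell $u$ **large** if $C(u)>l(u)$, and put
$$S(C)=(\Sigma\setminus\lambda)\cup\{\text{large cells}\}.$$
For $n\ge0$, call $C$ **$n$-bounded** if $C(u)\le n$ at every large cell. Define
$$\begin{aligned}\mathrm{In}_n(\mu)&=\{(P,C):\ C\text{ is an $n$-bounded filling, and $P$ is $S(C)$-in of type }\mu\},\\ \mathrm{Out}_n(\mu)&=\{(P,C):\ C\text{ is an $n$-bounded filling, and $P$ is $S(C)$-out of type }\mu\}.\end{aligned}$$

**Lemma 6.** *Let $P$ be admissible of type $\mu$, and let $C:\lambda\to\mathbb Z$. Then $(P,C)$ belongs to $\mathrm{In}_n(\mu)$, respectively $\mathrm{Out}_n(\mu)$, if and only if its entries lie in the following ranges.*

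| range of $C(u)$ | for $\mathrm{In}_n(\mu)$ | for $\mathrm{Out}_n(\mu)$ |
|---|---|---|
| $[-a(u),\,l(u)]$ | $u\in D(P)$ | $u\in D(P)$ |
| $[l(u)+1,\,n]$ | $u$ entered from below | $u$ exited upwards |
| $[-a(u),\,n]$ | $u$ entered from the left | $u$ exited to the right |

*Consequently, $(P,C)\mapsto(D(P),C)$ identifies $\mathrm{In}_n(\mu)$ with $\mathrm{Exc}_n(\lambda/\mu)$.*

*Proof.* The listed ranges imply membership directly from the definitions. In the converse direction, the only point that is not immediate is that $C(u)\le n$ when $u$ is covered but not large. It suffices to show $l(u)\le n$.

Let $v$ be the cell at which the path through $u$ enters the row of $u$. Then $v\in\lambda$ and $l(u)\le l(v)$.

* For $\mathrm{In}_n$, the cell $v$ is large, so $l(v)<C(v)\le n$.
* For $\mathrm{Out}_n$, either $l(v)=0$, or the cell $w$ below $v$ lies in $\lambda$ and is exited upwards. In the second case $w$ is large, so $l(v)=l(w)+1\le C(w)\le n$.

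The last assertion follows from Lemma 4 and the definition of $c_D$. ∎

We now define two maps, for each $\mu\subseteq\lambda$.

**Reroute.** Given $(P,C)\in\mathrm{In}_n(\nu)$ with $\nu\succ\mu$, keep $C$ and replace $P$ by the $S(C)$-out family of type $\mu$, computed by (9). Lemma 5, applied to each $C$ separately, shows that this is a bijection
$$\bigsqcup_{\nu\subseteq\lambda,\ \nu\succ\mu}\mathrm{In}_n(\nu)\longrightarrow\mathrm{Out}_n(\mu).\tag{10}$$
Its inverse is computed by (8), which also recovers $\nu$.

**Rotate.** Given $(G,C)\in\mathrm{Out}_n(\mu)$, keep $G$ and the entries on $D(G)$. On each run $u_1,\dots,u_m$ of $G$, put
$$C'(u_1)=C(u_m)+1,\qquad C'(u_{s+1})=C(u_s)+1\quad(1\le s<m).$$

**Lemma 7.** *Rotation is a bijection $\mathrm{Out}_n(\mu)\to\mathrm{In}_{n+1}(\mu)$. It increases the norm by $|\lambda/\mu|$.*

*Proof.* Fix $G$. By Lemma 6, the entries range independently over intervals on both sides. By (R1) and (R2), adding $1$ matches these intervals as follows.

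* If $u_s\to u_{s+1}$ is an up step, it maps $[l(u_s)+1,n]$ onto $[l(u_{s+1})+1,n+1]$.
* If $u_s\to u_{s+1}$ is a right step, it maps $[-a(u_s),n]$ onto $[-a(u_{s+1}),n+1]$.
* It maps the range $[0,n]$ of $C(u_m)$ onto the range $[1,n+1]$ of $C'(u_1)$.

Each of the $|\lambda/\mu|$ entries outside $D(G)$ is increased by $1$. ∎

**The algorithm $\Phi_b$.** Write $T\in\mathrm{SSYT}_b(\lambda/\mu)$ as a chain
$$\mu=\nu^0\prec\nu^1\prec\dots\prec\nu^b=\lambda,$$
where the letter $t$ fills $\nu^t/\nu^{t-1}$.

1. Start with $D=\lambda$ and $C=H$.
2. For $t=b,b-1,\dots,1$, reroute to type $\nu^{t-1}$ and then rotate.
3. Output the final uncovered set $D$ and the final filling $C$.

*Proof of Theorem 2.* If $\nu\subsetneq\lambda$, an admissible family of type $\nu$ has at least one run. In $\mathrm{In}_0(\nu)$, the first cell of that run would need an entry in the empty interval $[1,0]$. So $\mathrm{In}_0(\nu)=\varnothing$. Since $\mathcal E(\lambda/\lambda)=\{\lambda\}$, the set $\mathrm{In}_0(\lambda)$ is identified with $\mathrm{Hook}(\lambda)$.

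By (10) and Lemma 7, rerouting followed by rotation is a bijection
$$\bigsqcup_{\nu\subseteq\lambda,\ \nu\succ\mu}\mathrm{In}_n(\nu)\longrightarrow\mathrm{In}_{n+1}(\mu).$$
Composing $b$ such maps gives a bijection
$$\bigsqcup_{\mu=\nu^0\prec\dots\prec\nu^b\subseteq\lambda}\mathrm{In}_0(\nu^b)\longrightarrow\mathrm{In}_b(\mu).$$
The left side is $\mathrm{SSYT}_b(\lambda/\mu)\times\mathrm{Hook}(\lambda)$, the right side is $\mathrm{Exc}_b(\lambda/\mu)$, and the map is $\Phi_b$. The norm increases by
$$\sum_{t=1}^b|\lambda/\nu^{t-1}|=\sum_{t=1}^b\#\{u:T(u)\ge t\}=|T|.$$

To invert the map, for $t=1,\dots,b$ undo the rotation and then apply (8), reading off $\nu^t$ as the type of the resulting family. Each pass, in either direction, costs $O(r(\lambda_1+r))$ operations.

Finally, the rules for rerouting and rotating do not involve $n$. If $T$ has no letter $b+1$, the first pass of $\Phi_{b+1}$ has target type $\lambda$ and changes nothing. So $\Phi_{b+1}$ extends $\Phi_b$. ∎

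**Example.** Let $\lambda/\mu=(2,2)/(1)$ and $b=2$. Let $T$ have first row $(\cdot,1)$ and second row $(2,2)$, so that $\nu^1=(2)$. With the cells of $D$ boxed, one instance of the algorithm is
$$H=\begin{matrix}\boxed{0}&\boxed{1}\\ \boxed{-1}&\boxed{0}\end{matrix}\quad\xrightarrow{\ t=2\ }\quad\begin{matrix}\boxed{0}&\boxed{1}\\ 1&0\end{matrix}\quad\xrightarrow{\ t=1\ }\quad\begin{matrix}2&1\\ 2&\boxed{0}\end{matrix}=C.$$
In the middle array the only large cell is $(2,1)$. The rerouted path therefore turns up there, giving the run $(2,1),(1,1),(1,2)$. We have $|T|+|H|=5+0=|C|$.

## 5. Proof of Theorem 1

Let
$$\eta=\sum_{H\in\mathrm{Hook}(\lambda)}q^{|H|}=\prod_{u\in\lambda}q^{-a(u)}\frac{1-q^{h(u)}}{1-q}.$$
Fix $D\in\mathcal E(\lambda/\mu)$. We claim that
$$\frac1\eta\sum_{C:\,(D,C)\in\mathrm{Exc}_b(\lambda/\mu)}q^{|C|}=\prod_{u\text{ vertical}}q^{h(u)}\prod_{u\in\lambda\setminus D}\frac{1-q^{b+c_D(u)}}{1-q^{h(u)}}.\tag{11}$$

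Suppose first that every vertical cell has leg less than $b$. Then all the numbers $b+c_D(u)$ are positive, and we can sum over each entry separately. The cells of $D$ cancel against their factors in $\eta$. A cell $u\notin D$ contributes
$$q^{\,a(u)+1-c_D(u)}\,\frac{1-q^{b+c_D(u)}}{1-q^{h(u)}}.$$
The exponent $a(u)+1-c_D(u)$ is $h(u)$ for vertical cells and $0$ for horizontal cells. This gives (11).

Otherwise, some run contains a cell with leg at least $b$. By (R1) and (R2), the first such cell $u$ of that run is vertical and has leg exactly $b$. Then $b+c_D(u)=0$ and the range of $C(u)$ is empty, so both sides of (11) vanish. This proves (11), and also the last assertion of Theorem 1.

Next we show that
$$\sum_{u\text{ vertical}}h(u)=\sum_{u\in\lambda\setminus D}\big(l(u)+1\big).\tag{12}$$
Since $h=a+l+1$, it suffices to prove for each run that
$$\sum_{u\text{ vertical}}a(u)=\sum_{u\text{ horizontal}}\big(l(u)+1\big).\tag{13}$$
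Let the run go from $(i_0,j_0)$ to $(i_1,j_1)$. It has one vertical cell $(i,p_i)$ in each row $i\in[i_1,i_0]$, and one horizontal cell in each column $j\in[j_0+1,j_1]$. Put
$$W=\{(i,j)\in\lambda:\ i_1\le i\le i_0,\ j>p_i\}.$$
Counting $W$ by rows gives the left side of (13).

By (R1), we have $\lambda_{i_1}=j_1$ and $\lambda'_{j_0}=i_0$. So $W$ lies in the columns $j\in[j_0+1,j_1]$, and these columns have no cells of $\lambda$ below row $i_0$. In such a column, the horizontal cell of the run lies in the topmost row $i$ with $p_i<j$. Hence the part of $W$ in that column consists of this cell and all cells of $\lambda$ below it. Counting $W$ by columns therefore gives the right side of (13).

Now sum (11) over $D$, and use Theorem 2 and (12):
$$\sum_{T\in\mathrm{SSYT}_b(\lambda/\mu)}q^{|T|}=\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}q^{l(u)+1}\,\frac{1-q^{b+c_D(u)}}{1-q^{h(u)}}.$$
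Dividing by $q^{|\lambda/\mu|}$ gives (4), and letting $q\to1$ gives (5). ∎

**Corollary 8.** *Under the specialization that sends the $k$-th power sum to $(1-t^k)/(1-q^k)$ for all $k$, the function $s_{\lambda/\mu}$ becomes*
$$\sum_{D\in\mathcal E(\lambda/\mu)}\ \prod_{u\in\lambda\setminus D}q^{l(u)}\,\frac{1-t\,q^{c_D(u)}}{1-q^{h(u)}}.$$

*Proof.* Both expressions are polynomials in $t$ over $\mathbb Q(q)$. By (4), they agree at $t=q^b$ for every $b\ge0$. ∎

**Random generation.** The sampling method of [K2, §4] also extends. Suppose $\mathrm{SSYT}_b(\lambda/\mu)\neq\varnothing$. Choose $D$ with probability proportional to its term in (5), and choose the entries of $C$ independently and uniformly in their ranges. Then $(D,C)$ is uniform on $\mathrm{Exc}_b(\lambda/\mu)$, so the first component of $\Phi_b^{-1}(D,C)$ is a uniform skew tableau.

## 6. Proof of Theorem 3

Fix $\mu\subsetneq\lambda$. Let
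$$A=\bigsqcup_\nu Y(\nu),\qquad B=\{(D,H,u):\ (D,H)\in Y(\mu),\ u\in\lambda\setminus D\},$$
where $\nu\subseteq\lambda$ ranges over the partitions obtained by adding one cell to $\mu$. We first construct a bijection $A\to B$. The identity $|A|=|B|$ is the recursion studied in [Ko].

Consider triples $(K,H,P)$ in which

* $K\subseteq\lambda$ has $|\mu|+1$ cells;
* $H$ is an array on $K$ with $H(u)\in[-a(u),l(u)]$;
* $P$ is a family of type $\mu$ with $D(P)\subset K$.

Exactly one cell $v$ of $K$ is covered by $P$. Let $I$ be the set of triples in which $v$ is entered from the left. Let $O$ be the set of triples in which $v$ is exited to the right.

**Rerouting.** Fix $K$ and $H$, and put $S=\Sigma\setminus K$. The $S$-out families of type $\mu$ are exactly those that give triples in $O$.

An $S$-in family of type $\nu\succ\mu$ has $|\nu|\le|K|=|\mu|+1$. The $S$-in families with $\nu=\mu$ are exactly those that give triples in $I$. Those with $|\nu|=|\mu|+1$ are exactly the families of such a type with $D(P)=K$, and they give the elements of $A$. So Lemma 5 yields a bijection
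$$R:A\sqcup I\longrightarrow O$$
that preserves $K$ and $H$.

**Moving one entry.** We define a bijection $\sigma:O\to I\sqcup B$. Given a triple in $O$, put $z=H(v)$ and let $v^+$ be the right neighbour of $v$.

*Case 1: $v^+\in\lambda$ and $z<l(v^+)$.* Replace $v$ by $v^+$ in $K$, and give $v^+$ the entry $z+1$. We have $a(v^+)=a(v)-1$ and $l(v^+)\le l(v)$. So this is a bijection from the triples in Case 1 onto $I$.

*Case 2: all other triples.* Output $(D(P),H|_{D(P)},u)$, where $u$ is the cell of content $c(v)-z$ in the run containing $v$.

We check that Case 2 is well defined and is a bijection onto $B$. Fix $P$, the entries on $D(P)$, and a run. Let the run occupy columns $j_0,\dots,j_1$, let its last cell have content $e$, and put $\beta_j=j-\lambda'_j$. By (R1), the contents along the run are $\beta_{j_0},\beta_{j_0}+1,\dots,e$.

Each column $j\in[j_0,j_1]$ contains exactly one cell $v$ of the run that is exited to the right.

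* If $j<j_1$, Case 2 means $z\in[l(v^+),l(v)]$. Equivalently, $c(v)-z\in[\beta_j,\beta_{j+1}-1]$.
* If $j=j_1$, Case 2 means $z\in[0,l(v)]$. Equivalently, $c(v)-z\in[\beta_{j_1},e]$.

These intervals partition $[\beta_{j_0},e]$. So each cell $u$ of the run comes from exactly one pair $(v,z)$, as required.

**Iteration.** The map $\sigma R:A\sqcup I\to I\sqcup B$ is a bijection. Starting in $A$, apply it until the result lies in $B$.

Define the *level* of $K$ to be the one content that remains when the contents of $\mu$ are removed from the multiset of contents of $K$. The map $R$ preserves the level, and Case 1 increases it by $1$. All levels lie in $[1-r,\lambda_1-1]$, so the process stops after at most $\lambda_1+r-1$ rounds. For the same reason, the inverse process leads from any element of $B$ back to $A$ within this many rounds. Hence we obtain a bijection $A\to B$, computable in both directions with $O(r(\lambda_1+r)^2)$ operations.

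A standard tableau of shape $\lambda/\mu$ is a saturated chain of partitions from $\mu$ to $\lambda$. Start with $H\in\mathrm{Hook}(\lambda)=Y(\lambda)$ and apply the bijection $A\to B$ down this chain. At the $k$-th step the set $\lambda\setminus D$ has $k$ cells, and we record $u$ by its position among them in reading order. After $N$ steps we have an element of $Y(\mu)\times\prod_{k=1}^N[1,k]$. Every step is a bijection, and the total cost is $O(Nr(\lambda_1+r)^2)$. ∎
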